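\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{mthm}[dfn]{Main Theorem}
\newtheorem{tthm}[dfn]{Transfer Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}

\def\R{{\mathbb R}}
\def\De{\Delta}
\def\de{\delta}
\def\la{\lambda}
\def\Om{\Omega}
\def\si{\sigma}
\def\eps{\epsilon}
\def\PP{{\mathcal P}}
\def\SSS{{\mathcal S}}
\def\tits{\partial_{Tits}}
\def\tangle{\angle_{Tits}}
\def\slope{\operatorname{slope}}
\def\Fix{\operatorname{Fix}}
\def\<{\langle}
\def\>{\rangle}
\def\head#1{\par\medskip\noindent{\bf #1.}\ }

\begin{document}

\title{Polygons with monodromy in buildings and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
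Kapovich, Leeb and Millson showed that the vector valued side lengths of closed
polygons in a thick Euclidean building are governed by the spherical Weyl
chamber alone. We extend their theorem to polygons which close up modulo an
arbitrary isometry $\phi$. The set of side lengths then depends only on the Weyl
chamber, the translation vector of $\phi$, and a finite set of Weyl distances
which is read off from the action of $\phi$ at infinity. We also prove that this
set is always a convex polyhedron. There is no assumption on the isometry, and
none on the building beyond thickness. Both results hold in symmetric spaces of
noncompact type as well, where one takes the closure if $\phi$ is parabolic.
\end{abstract}

\tableofcontents

\section{Introduction}

In a tree or in the hyperbolic plane, the displacement of a point under an
isometry is a number. In higher rank it is a vector. Let $X$ be a thick Euclidean
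building or a symmetric space of noncompact type. Its spherical Weyl group $W$
acts on a Euclidean vector space $V$ with closed Weyl chamber $\De$, and an
ordered pair of points of $X$ has a $\De$-length $\si(x,y)\in\De$.

The main theorem of Kapovich, Leeb and Millson in \cite{KLM} says that, for a
building $X$, the set $\PP_n(X)\subset\De^n$ of side lengths of closed $n$-gons
depends only on $\De$. By \cite{KLM2}, symmetric spaces give the same set. Here
we allow the polygon to close up only modulo an isometry $\phi$ of $X$. An
{\em $n$-gon with monodromy $\phi$}, $n\geq1$, is a sequence $x_0,\dots,x_n$ in
$X$ with $x_n=\phi x_0$. We write $\PP_n(X,\phi)\subset\De^n$ for the set of side
lengths $(\si(x_{i-1},x_i))_i$ of such polygons. Thus $\PP_n(X,id)=\PP_n(X)$, and
$\PP_1(X,\phi)$ is the set of displacement vectors $\si(x,\phi x)$.

We attach two invariants to $\phi$; see section \ref{sec:prelim} for details. The
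backward orbits of $\phi$ have an asymptotic velocity $\nu$, a point of the
Euclidean cone over $\tits X$. Its length is the translation length of $\phi$,
and its direction is the repelling fixed point. The first invariant is the type
$\la(\phi)\in\De$ of $\nu$. Next, let $c$ be a chamber of $\tits X$ containing the
direction of $\nu$, or any chamber if $\nu=0$. In an apartment through $c$ and
$\phi c$, with $c$ taken as the model chamber, $\phi|_c$ is given by an orthogonal
map of $V$. The second invariant is the set $\Om(\phi)$ of these maps. It lies in
one coset of $W$, and so it is finite.

\begin{mthm}\label{main}
The closure of $\PP_n(X,\phi)$ depends only on $\De$, $\la(\phi)$ and $\Om(\phi)$.
More precisely, let each of $X,X'$ be a thick Euclidean building or a symmetric
space of noncompact type, with Weyl chamber $\De$, and let $\phi,\phi'$ be
isometries with $\la(\phi)=\la(\phi')$ and $\Om(\phi)\subset\Om(\phi')$. Then
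\[ \overline{\PP_n(X,\phi)}\subset\overline{\PP_n(X',\phi')}
\qquad\text{for all } n\geq1 .\]
The set $\PP_n(X,\phi)$ is itself closed, unless $X$ is a symmetric space and
$\phi$ is parabolic.
\end{mthm}

The identity has $\la=0$ and $\Om=\{1\}$, and in this case we recover the theorem
of \cite{KLM}. Neither invariant can be omitted. For $\la$ this is clear. A
geodesic symmetry of a symmetric space has $\la=0$ like the identity, but
$\Om=\{-1\}$ and $\PP_n=\De^n$. The closure is needed too, since a parabolic
isometry of the hyperbolic plane has $\PP_1=(0,\infty)$.

When $\phi$ has translation length zero, the proof gives the formula
\begin{equation}\label{formula}
\overline{\PP_1(X,\phi)}=\{(wa-a)^+ : w\in\Om(\phi),\ a\in\De\},
\end{equation}
where $a^+$ is the point of $Wa$ in $\De$. Nothing in this formula suggests
convexity. Nevertheless:

\begin{thm}\label{convex}
For every isometry $\phi$ of a thick Euclidean building or a symmetric space of
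noncompact type $X$, and for every $n\geq1$, the set $\overline{\PP_n(X,\phi)}$ is
a convex polyhedron with finitely many faces.
\end{thm}

For $\phi=id$ this is due to \cite{KLM,KLM2} if $W$ is crystallographic, and to
Berenstein and Kapovich \cite{BK} and Ramos-Cuevas \cite{RC} if $W$ is dihedral.
For symmetric spaces, and for algebraic groups over infinite fields, convexity
comes from putting chambers in general position. Most of our work on Theorem
\ref{convex} concerns the buildings where this is not available: arbitrary
generalized polygons, finite buildings, and classical buildings over arbitrary
division rings. This part uses \cite{BK,RC} and Tits' classification. The other
results use neither.

As in \cite{KLM}, we study a polygon through its {\em Gauss maps}. These are the
weighted configurations $(v_1,\dots,v_n)$ on $\tits X$ obtained by prolonging the
sides to rays. We call a configuration {\em semistable for $\phi$} if the slope
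function of $(v_1,\dots,v_n,\nu)$ is nonnegative on the fixed point set of $\phi$
in $\tits X$; see section \ref{sec:stab}.

\begin{thm}\label{gauss}
Let $\phi$ be an isometry of a Euclidean building $X$. A weighted configuration
on $\tits X$ is a Gauss map of a polygon with monodromy $\phi$ if and only if it
is semistable for $\phi$.
\end{thm}

For $\phi=id$ this is Balser's theorem \cite{Bal}, and we follow him in using
ultrapowers and an induction through parallel sets. For the Frobenius of an
isocrystal and $n=1$, it is the building form of Laffaille's theorem \cite{La} on
weakly admissible filtrations; see Cornut \cite{Co}. Fontaine and Rapoport
\cite{FR} used Laffaille's theorem to prove the converse of Mazur's inequality.
For regular semisimple group elements, displacement vectors are the subject of
Kostant's convexity theorem \cite{Ko} and of work of Kottwitz and Viehmann
\cite{KV}. If $\la=0$, the set $\Om$ is the displacement spectrum of $\phi$ at
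infinity, which is studied for instance in \cite{NPV}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{BH} for Hadamard spaces, and to \cite{KL,KLM} for the geometric
definition of buildings. In particular, Euclidean buildings are complete, but
they need not be discrete or locally compact.

\subsection{Hadamard spaces}

\head{Vectors at infinity}
Let $X$ be a Hadamard space, $B=\tits X$, and $CB$ the Euclidean cone over $B$. We
call the points of $CB$ {\em vectors} and identify $B$ with the set of unit
vectors. Put $\<v,v'\>=|v||v'|\cos\tangle(v,v')$. For $x\in X$ let $x+v$ be the
point at distance $|v|$ from $x$ on the ray towards $v$. Iterated sums are read
from left to right. The map $x\mapsto x+v$ is 1-Lipschitz.

Along a ray asymptotic to $\xi$ or to $\eta$, the angle $\angle_x(\xi,\eta)$ is
nondecreasing and tends to $\tangle(\xi,\eta)$. The Busemann function $b_\eta$ has
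derivative $-\cos\angle_x(\xi,\eta)$ in the direction of $\xi$. Hence
\begin{equation}\label{bus}
b_\eta(x+v)-b_\eta(x)\leq-\<v,\eta\> .
\end{equation}

\head{Weak contractions}
Let $X^\omega\supset X$ be the ultralimit of the constant sequence $(X,o)$ along a
nonprincipal ultrafilter. A 1-Lipschitz map $\Phi:X\to X$ extends to $X^\omega$.
If the extension fixes a point $y$, then $\Phi$ fixes the unique point of $X$
nearest to $y$. The next lemma is essentially contained in \cite{KM,GV}.

\begin{lem}\label{horo}
Let $\Phi:X\to X$ be 1-Lipschitz without fixed point, and put
$\tau=\inf_xd(x,\Phi x)$. Then there is $\eta\in\tits X^\omega$ with
$b_\eta\circ\Phi\leq b_\eta-\tau$ on $X^\omega$. If $\tau>0$, then $\eta\in\tits X$
and $d(\Phi^kx,x+k\tau\eta)=o(k)$ for $x\in X$. This distance is zero if
$d(x,\Phi x)=\tau$.
\end{lem}

\begin{proof}
Let $r_\eps(y)$ be the point of the segment $oy$ at distance $\eps\,d(o,y)$ from
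$y$. The contraction $\Phi\circ r_\eps$ has a fixed point $y_\eps$. The map $\Phi$
moves $r_\eps y_\eps$ by $\eps\,d(o,y_\eps)$, so this number is at least $\tau$. By
convexity of the distance,
\[ d(\Phi z,y_\eps)\leq(1-\eps)d(z,y_\eps)+\eps\,d(z,o)
\leq d(z,y_\eps)+2\eps\,d(z,o)-\tau .\]
Take $\eps=1/k$. The distances $d(o,y_\eps)$ have infinite ultralimit, since
otherwise $\Phi$ would fix a point of $X^\omega$. So the segments $oy_\eps$ converge
to a ray in $X^\omega$, and the functions $d(\cdot,y_\eps)-d(o,y_\eps)$ converge to
its Busemann function $b_\eta$. This proves the first assertion.

The point $\Phi^kx$ lies in the horoball $\{b_\eta\leq b_\eta(x)-k\tau\}$, whose
point nearest to $x$ is $x+k\tau\eta$. Therefore
\[ d(\Phi^kx,x+k\tau\eta)^2\leq d(x,\Phi^kx)^2-k^2\tau^2 .\]
Since $d(x,\Phi^kx)\leq k\,d(z,\Phi z)+2d(x,z)$ for all $z$, both distance
estimates follow. If $\tau>0$, the ray from $x$ to $\eta$ is thus a limit of
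segments in $X$, and it lies in $X$.
\end{proof}

\head{The drift of an isometry}
Let $\phi$ be an isometry with translation length $\tau$. If $\tau=0$, put
$\nu=0$. Otherwise Lemma \ref{horo} gives a vector $\nu$ of length $\tau$ with
$d(\phi^{-k}x,x+k\nu)=o(k)$. Define $\hat\nu$ in the same way from the forward
orbits. Both vectors are fixed by $\phi$. If $\phi\eta=\eta$, then
$b_\eta\circ\phi-b_\eta$ is constant, and evaluating along an orbit gives
\begin{equation}\label{char}
b_\eta\circ\phi-b_\eta=\<\nu,\eta\>=-\<\hat\nu,\eta\> .
\end{equation}
In particular, $\nu$ and $\hat\nu$ are antipodal if they are nonzero.

\subsection{Buildings}

\head{Euclidean buildings}
We use the following facts from \cite[ch.\ 4, 5]{KL}. The angle between two
segments with a common initial point lies in a finite set determined by the types
of their directions ({\em angle rigidity}). The parallel set of a line splits as
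$\R\times Y$, where $Y$ is a Euclidean building. The ultrapower $X^\omega$ is a
Euclidean building of the same dimension. A thick $X$ has thick Tits boundary,
and it is the product of a Euclidean space and irreducible factors, which are
permuted by isometries.

\head{Spherical buildings}
Let $B$ be a spherical building with Weyl group $W$. Then $CB$ is a Euclidean
building with Tits boundary $B$. By a {\em flat} in $CB$ we mean the cone over an
apartment. For a chamber $c$ and $a\in\De$, let $a_c$ be the vector of type $a$ in
the cone over $c$; we say that $c$ contains it. Let $\de$ be the Weyl distance,
and put $\rho_c(a_{c'})=\de(c,c')a$. On every flat through $c$, the map
$\rho_c:CB\to V$ is a chart. Thus
\begin{equation}\label{coord}
\<a_c,x\>=\<a,\rho_c(x)\>,\qquad \si(a_c,x)=(\rho_c(x)-a)^+ ,
\end{equation}
and $\rho_c(x)=a\in\De$ implies $x=a_c$. We write $a^*=(-a)^+$.

If an isometry $\phi$ of $B$ permutes the chambers, which is automatic for thick
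$B$, then $\phi(a_c)=(\theta a)_{\phi c}$ for an orthogonal map $\theta$ preserving
$\De$. We have $\rho_{\phi c}\circ\phi=\theta\circ\rho_c$.

\begin{dfn}
A {\em marked building} $(B,\phi,\nu)$ consists of a spherical building, an
isometry which permutes its chambers, and a vector fixed by the isometry. Its
invariants are the type $\la$ of $\nu$ and the set
\[ \Om=\{\de(c,\phi c)\,\theta : c \text{ is a chamber containing }\nu\}
\subset W\theta .\]
\end{dfn}

A pair $(X,\phi)$ as in the introduction gives the marked building
$(\tits X,\phi,\nu)$, with invariants $\la(\phi)$ and $\Om(\phi)$. Any element of
$\Om$ determines $\theta$.

\section{Transfer of ideal polygons}

\subsection{Polygons of chambers}

We need the combinatorial form of the transfer argument of \cite[sec.\ 3.2]{KLM}.

\begin{lem}\label{chambers}
Let $B,B'$ be spherical buildings of the same type, with $B'$ thick. Let
$e,c_0,\dots,c_n$ be chambers of $B$, and let $e',c_0'$ be chambers of $B'$ with
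$\de(e',c'_0)=\de(e,c_0)$. Then there are chambers $c_1',\dots,c_n'$ with
$\de(c'_{i-1},c'_i)=\de(c_{i-1},c_i)$ and $\de(e',c'_i)=\de(e,c_i)$ for all $i$.
\end{lem}

\begin{proof}
After inserting minimal galleries, it is enough to treat one step, with
$\de(c_0,c_1)=s$ a simple reflection. Let $w=\de(e,c_0)$. If $ws$ is longer than
$w$, all other chambers in the $s$-panel of $c_0$ have distance $ws$ from $e$.
Otherwise one of them has distance $ws$ and the rest have distance $w$. The same
holds in $B'$, where in the second case both values occur by thickness.
\end{proof}

\subsection{Ideal polygons and their transfer}

An {\em ideal polygon} for a marked building $(B,\phi,\nu)$ is a sequence
$x_0,\dots,x_n$ in $CB$ such that
\begin{equation}\label{ideal}
x_n+(t+1)\nu=\phi(x_0+t\nu)
\end{equation}
for some $t\geq0$, and hence for all larger $t$.

\begin{tthm}\label{transfer}
Let $(B,\phi,\nu)$ and $(B',\phi',\nu')$ be marked buildings of the same type,
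with $B'$ thick, $\la=\la'$ and $\Om\subset\Om'$. Let $\hat\nu'\in CB'$ be any
vector. For each ideal polygon in $CB$ there is an ideal polygon
$x'_0,\dots,x'_n$ in $CB'$ with the same side lengths, such that $x'_0$, $\nu'$ and
$\hat\nu'$ lie in one flat.
\end{tthm}

\begin{proof}
Write $x_i=(a_i)_{c_i}$. Among the chambers containing $\nu$, let $e$ be the one
nearest to $c_0$. Then $u=\de(e,c_0)$ is the shortest element of $W_\la u$, where
$W_\la$ is the stabilizer of $\la$. No wall through $\la$ separates $u\De$ from
$\De$, so $ua_0+t\la\in\De$ for large $t$. For any chamber $c$ containing $\nu$ we
have $\rho_c(x+t\nu)=\rho_c(x)+t\la$. Applying $\rho_{\phi e}$ to (\ref{ideal})
therefore gives
\begin{equation}\label{idealcoord}
\de(\phi e,c_n)a_n+(t+1)\la=\theta(ua_0+t\la).
\end{equation}

Since $\Om\subset\Om'$, we have $\theta=\theta'$, and there is a chamber $e'$
containing $\nu'$ with $\de(e',\phi'e')=\de(e,\phi e)$. In an apartment through
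$e'$ and $\hat\nu'$ choose $c_0'$ with $\de(e',c_0')=u$. As $u$ is shortest in its
coset,
\[ \de(\phi'e',c_0')=\de(\phi'e',e')\,u=\de(\phi e,e)\,u=\de(\phi e,c_0).\]
Lemma \ref{chambers}, with base chambers $\phi e$ and $\phi'e'$, provides
$c'_1,\dots,c'_n$. Put $x'_i=(a_i)_{c'_i}$. By (\ref{coord}) the side lengths are
unchanged, and (\ref{idealcoord}) holds in $B'$ too. For large $t$ its right hand
side lies in $\De$. Hence $x'_n+(t+1)\nu'$ and $\phi'(x'_0+t\nu')$ are both equal to
$(\theta(ua_0+t\la))_{\phi'e'}$.
\end{proof}

\section{Polygons with monodromy and configurations at infinity}

\subsection{Stability relative to an isometry}\label{sec:stab}

A {\em weighted configuration} is a tuple $v=(v_1,\dots,v_n)$ of vectors. Its
{\em weights} $h\in\De^n$ are the types of the $v_i$. Given $\phi$ and $\nu$, let
$\Fix\subset B$ be the fixed point set of $\phi$, and put
\[ \slope_v(\eta)=-\sum_i\<v_i,\eta\>-\<\nu,\eta\>,\qquad\eta\in\Fix .\]

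\begin{dfn}
The configuration $v$ is {\em semistable} if $\slope_v\geq0$ on $\Fix$. For a
marked building, $\SSS_n=\SSS_n(B,\phi,\nu)\subset\De^n$ is the set of weights of
semistable configurations.
\end{dfn}

\begin{lem}\label{finite}
For given chambers $c_1,\dots,c_n$, the weights $h$ for which $((h_i)_{c_i})_i$ is
semistable form a closed convex polyhedron. Only finitely many polyhedra arise in
this way, and $\SSS_n$ is their union. If $\Fix\neq\emptyset$, then $\slope_v$ has
a minimum, and this takes finitely many values on the configurations with given
weights.
\end{lem}

\begin{proof}
The fixed vectors of a chamber $e$ are the $a_e$ with $\de(e,\phi e)\theta a=a$.
On this polyhedral cone the slope is
$-\<\sum\de(e,c_i)h_i+\rho_e(\nu),a\>$. There are finitely many possibilities for
$\de(e,\phi e)$, $\de(e,c_i)$ and $\rho_e(\nu)$.
\end{proof}

\subsection{Gauss maps and minimal displacement}

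Let $X$ be a Euclidean building, not necessarily thick, or a symmetric space of
noncompact type, and let $\phi$ be an isometry. A configuration $v$ is a {\em Gauss
map} of $x_0,\dots,x_n$ if $x_i=x_{i-1}+v_i$ for all $i$. Gauss maps always exist,
and their weights are the side lengths. The polygons with monodromy $\phi$ and
Gauss map $v$ correspond to the fixed points of the 1-Lipschitz map
\[ \Phi_v(x)=\phi^{-1}(x+v_1+\dots+v_n).\]
Put $\tau(v)=\inf_xd(x,\Phi_vx)$. By (\ref{bus}) and (\ref{char}),
\begin{equation}\label{slopeineq}
-d(x,\Phi_vx)\leq b_\eta(\Phi_vx)-b_\eta(x)\leq\slope_v(\eta)
\qquad\text{for }\eta\in\Fix .
\end{equation}

We first describe $\Phi_v$ near a point $\eta\in B$. Let $P=\R\times Y$ be the
parallel set of a line from some $\hat\eta$ to $\eta$. For a vector $z$, call a
point $x$ {\em $z$-flat} if $z=0$ or $\angle_x(z,\eta)=\tangle(z,\eta)$.

\begin{lem}\label{project}
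Let $X$ be a Euclidean building. There is a 1-Lipschitz retraction $p:X\to P$
with $x+t\eta=p(x)+t\eta$ for large $t$. For each vector $z$ there is a vector
$\bar z$ in the cone over $\tits P$, of the same type and with
$\<\bar z,\eta\>=\<z,\eta\>$, such that $p(x+sz)=p(x)+s\bar z$ for all $z$-flat $x$
and all $s\geq0$. For $y\in P$ and large $t$,
\begin{equation}\label{far}
(y+t\eta)+z=(y+\bar z)+t\eta .
\end{equation}
\end{lem}

\begin{proof}
By angle rigidity, $x+t\eta$ is $z$-flat for large $t$. For $z=\hat\eta$ this says
that $x+t\eta\in P$. Translating back by $t$ inside $P$ defines $p(x)$.

If $x$ is $z$-flat, the rays from $x$ towards $z$ and $\eta$ span a flat sector or
form a line. Hence $(x+sz)+t\eta=(x+t\eta)+sz$. For $s$ in a bounded interval and
$t$ large, these points lie in $P$. So $s\mapsto p(x+sz)$ is a ray of the same type
and speed as $s\mapsto x+sz$, and $b_\eta$ has derivative $-\<z,\eta\>$ along it.
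Its ideal endpoint is independent of $x$, because $p$ is 1-Lipschitz. This defines
$\bar z$. Taking $x=y+t_0\eta$ with $t_0$ large gives (\ref{far}).
\end{proof}

If $\eta\in\Fix$, then $\bar\phi=p\circ\phi|_P$ is an isometry of $P$, with inverse
$p\circ\phi^{-1}|_P$, which commutes with the translations along $\R$. Put
$\bar\Phi_v(y)=\bar\phi^{-1}(y+\bar v_1+\dots+\bar v_n)$. For $y\in P$ and large $t$,
\begin{equation}\label{farPhi}
\Phi_v(y+t\eta)=\bar\Phi_v(y)+t\eta .
\end{equation}
The map $\bar\Phi_v$ is a product. On $\R$ it is the translation which changes
$b_\eta$ by $\slope_v(\eta)$. On $Y$ it is a map $\Phi_Y$ of the same form as
$\Phi_v$. In particular,
\begin{equation}\label{sup}
\sup_X\,(b_\eta\circ\Phi_v-b_\eta)=\slope_v(\eta).
\end{equation}

Equation (\ref{sup}) also holds in a symmetric space. There we write $z=u\bar z$,
with $\bar z$ in the cone over $\tits P$ and $u$ in the unipotent radical of the
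stabilizer of $\eta$. The displacement of $u$ tends to zero along every ray towards
$\eta$. So the distance between the two sides of (\ref{far}) tends to zero, and this
suffices.

\begin{prop}\label{attain}
Let $\tau=\tau(v)$.

(i) $\slope_v\geq-\tau$ on $\Fix$. If $\eta\in B$ satisfies
$b_\eta\circ\Phi_v\leq b_\eta-\tau$, then $\eta\in\Fix$ and $\slope_v(\eta)=-\tau$.
Hence $\tau=0$ if $v$ is semistable, and $\tau=-\min\slope_v$ otherwise.

(ii) If $X$ is a Euclidean building, then $d(x,\Phi_vx)=\tau$ for some $x$.
Moreover, for each $\eta\in\Fix$ with $\slope_v(\eta)=-\tau$ and each choice of $P$,
the map $\bar\Phi_v$ translates some line of $P$ by $\tau$ towards $\eta$.
\end{prop}

\begin{proof}
(i) The first statement follows from (\ref{slopeineq}). Since $\Phi_v$ has bounded
distance from $\phi^{-1}$, the hypothesis on $\eta$ gives
$b_{\phi\eta}\leq b_\eta+const$. Comparing asymptotic slopes along a ray towards
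$\eta$ shows $\phi\eta=\eta$. Now $\slope_v(\eta)\leq-\tau$ by (\ref{sup}). If
$\tau>0$, such a point $\eta$ exists by Lemma \ref{horo}.

(ii) We use induction on $\dim X$, dimension zero being trivial. We begin with the
second statement. By angle rigidity there is $\kappa>0$ such that
\[ \cos\angle_y(v_i,\eta)\geq\cos\tangle(v_i,\eta)+\kappa \]
whenever $y$ is not $v_i$-flat. Choose $x_0$ with $d(x_0,\Phi_vx_0)<\tau+\eps$, and
put $x_i=x_{i-1}+v_i$. By (\ref{slopeineq}), inequality (\ref{bus}) is sharp up to
$\eps$ on each side $x_{i-1}x_i$. So the points of this side which are not
$v_i$-flat form an initial interval of length at most $\eps/\kappa$. Lemma
\ref{project} gives $d(px_i,px_{i-1}+\bar v_i)\leq2\eps/\kappa$, and hence
\[ d(px_0,\bar\Phi_vpx_0)\leq\tau+\eps+2n\eps/\kappa .\]
As $\bar\Phi_v$ shifts the factor $\R$ by $\tau$, the displacement of $\Phi_Y$ has
infimum zero. By induction $\Phi_Y$ has a fixed point, and this gives the line. By
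(\ref{farPhi}), $\Phi_v$ moves the points far out on this line by exactly $\tau$.

Together with (i), this proves the first statement if $\tau>0$. Suppose that
$\tau=0$ and that $\Phi_v$ has no fixed point. Lemma \ref{horo} and (i), applied in
the building $X^\omega$, give a fixed ideal point of slope zero. The argument above
then gives a fixed point of $\Phi_v$ in $X^\omega$, hence one in $X$, a
contradiction.
\end{proof}

For a marked building $(B,\phi,\nu)$, we can apply the proposition to the
configuration $(v_1,\dots,v_n,\nu)$ and to the isometry $\phi$ of $CB$, which fixes
the tip. The corresponding map is
\[ \Psi_v:CB\to CB,\qquad\Psi_v(x)=\phi^{-1}(x+v_1+\dots+v_n+\nu).\]

\begin{cor}\label{cone}
The configuration $v$ is semistable if and only if $\Psi_v$ has a fixed point.
Hence semistability is preserved by equivariant isometric embeddings of marked
buildings.
\end{cor}

\subsection{Proofs of Theorems \ref{gauss} and \ref{main}}

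Theorem \ref{gauss} is contained in Proposition \ref{attain}. Let $X$ now be a thick
Euclidean building or a symmetric space. Then
\begin{equation}\label{PS}
\overline{\PP_n(X,\phi)}=\SSS_n(\tits X,\phi,\nu).
\end{equation}
Indeed, Gauss maps are semistable and $\SSS_n$ is closed. Conversely, if
$\tau(v)=0$, then an arbitrarily small change of the last side closes up a suitable
path with Gauss map $v$.

For buildings the closure in (\ref{PS}) is superfluous, by Theorem \ref{gauss}. The
same holds for a semisimple isometry of a symmetric space, because its centralizer
acts cocompactly on each sublevel set of the displacement function. If $\nu=0$,
then $\SSS_n=\PP_n(CB,\phi)$ by Corollary \ref{cone}, and (\ref{formula}) follows
from (\ref{coord}).

\begin{lem}\label{idealss}
Let $(B,\phi,\nu)$ be the marked building of $(X,\phi)$. Every $h\in\SSS_n$ is the
tuple of side lengths of an ideal polygon. Conversely, if an ideal polygon starts
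in a flat containing $\nu$ and $\hat\nu$, then its side lengths belong to $\SSS_n$.
\end{lem}

\begin{proof}
Corollary \ref{cone} gives the first statement, with $t=0$. For the second, let
$v$ be a Gauss map of the ideal polygon, and put $y=x_0+t\nu$ with $t$ as in
(\ref{ideal}). Then $x_0=y+t\hat\nu$. So $y,x_0,\dots,x_n,\phi y$ is a polygon in
$CB$ with monodromy $\phi$ and Gauss map $(t\hat\nu,v_1,\dots,v_n,(t+1)\nu)$. For
$\eta\in\Fix$ it follows that
\[ t\<\hat\nu,\eta\>+\sum\<v_i,\eta\>+(t+1)\<\nu,\eta\>\leq0 .\]
By (\ref{char}), this says that $\slope_v(\eta)\geq0$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
By (\ref{PS}) and Lemma \ref{idealss}, a point of $\overline{\PP_n(X,\phi)}$ is
realized by an ideal polygon. Apply Theorem \ref{transfer}, with $\hat\nu'$ the
forward drift of $\phi'$. Lemma \ref{idealss} and (\ref{PS}) then show that the
point lies in $\overline{\PP_n(X',\phi')}$.
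\end{proof}

\section{Convexity of the side length spaces}

A convex set which is a finite union of closed polyhedra is a polyhedron. So, by
(\ref{PS}) and Lemma \ref{finite}, Theorem \ref{convex} amounts to the convexity of
$\SSS_n$.

For a building $X$ we may assume irreducibility. A Euclidean factor contributes an
affine subspace. Suppose that $\phi$ permutes $k$ irreducible factors cyclically.
We can identify them with one space $X_1$ so that
$\phi(y_1,\dots,y_k)=(y_2,\dots,y_k,\psi y_1)$. Concatenating the $k$ components of a
polygon then identifies $\PP_n(X_1^k,\phi)$ linearly with $\PP_{kn}(X_1,\psi)$.

By Tits' classification \cite{T74}, a thick irreducible spherical building of rank
at least three is Moufang, and it is of one of the following kinds:
\begin{itemize}
\item[(a)] the building of a simple algebraic group over an infinite field, or a
building of mixed type $F_4$;
\item[(b)] the building of a simple algebraic group over a finite field;
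\item[(c)] the flag complex of a projective space over a division ring, or of the
polar space of a nondegenerate pseudo-quadratic form.
\end{itemize}
Section \ref{sec:alg} treats symmetric spaces and case (a), and section
\ref{sec:two} treats ranks one and two. Cases (b) and (c) rest on a common lemma
and occupy sections \ref{sec:least}--\ref{sec:classical}.

\subsection{General position}\label{sec:alg}

Since $\phi$ need not be algebraic, we take Zariski closures of images of abstract
homomorphisms, in the spirit of \cite{BT}.

\begin{prop}\label{zariski}
Let $(B,\phi,\nu)$ be a marked building. Suppose that $B$ is isometrically embedded
in the building $\bar B$ of a semisimple group $G$ over an algebraically closed
field. Suppose that a subgroup $\Gamma\subset G$ preserves $B$ and its types, acts
on $B$ faithfully and transitively on chambers, is normalized by $\phi$, and has no
proper subgroup of finite index. Then $\SSS_n$ is convex.
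\end{prop}

\begin{proof}
Fix a chamber $c$ of $B$ and $N\geq1$. The homomorphism
\[ \Gamma^n\to G^{nN},\qquad(g_i)\mapsto(\phi^jg_i\phi^{-j})_{i,\ 0\leq j<N} \]
has an image $\Gamma_N$ without proper subgroups of finite index. So the Zariski
closure of $\Gamma_N$ is connected, and $\Gamma_N$ is irreducible.

For $h\in\De^n$ and $R>0$, let $O_N(h,R)$ be the set of $(g_{ij})\in G^{nN}$ with
\[ \sum_{i,j}\<g_{ij}\,\phi^j((h_i)_c),\eta\>+N\<\nu,\eta\>\leq R
\qquad\text{for all }\eta\in\bar B .\]
This set is Zariski open. Indeed, whether a chamber of $\bar B$ contains a point
violating the inequality depends only on its Weyl distances to chambers through
the vectors involved. The violation persists when these distances decrease in the
Bruhat order. So it is a closed condition, and the variety of chambers is complete.

Let $h\in\SSS_n$. Choose a semistable $v=(g_i(h_i)_c)_i$ with $g_i\in\Gamma$, and a
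fixed point $x$ of $\Psi_v$. The images under $\phi^j$, $0\leq j<N$, of the
corresponding polygon form a path from $x$ to $\phi^Nx$ in $CB\subset C\bar B$.
Summing (\ref{bus}) along it shows that $O_N(h,R)$ meets $\Gamma_N$ whenever
$R\geq2|x|$.

Given $h,h'\in\SSS_n$, there is thus an $R$ such that
$O_N(h,R)\cap O_N(h',R)$ meets $\Gamma_N$ for every $N$. A point of the intersection
gives chambers $g_ic$ for which both $h$ and $h'$ have slope at least $-R/N$ on
$\Fix$. The same bound holds for any convex combination $h''$. For large $N$, Lemma
\ref{finite} shows that $h''\in\SSS_n$.
\end{proof}

For a symmetric space, take for $\Gamma$ the identity component of the isometry
group, and for $G$ its complexification. In case (a), take the group generated by
the root groups, inside the adjoint group. A building of mixed type $F_4$ and its
group lie in a split building and group of type $F_4$ \cite[ch.\ 10]{T74}. The root
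groups are determined by the building, so $\phi$ normalizes $\Gamma$. The group
$\Gamma$ is infinite, and it is simple by \cite{T64}. This proves Theorem
\ref{convex} in these cases.

\subsection{Ranks one and two}\label{sec:two}

In rank one, $\Om=\{1\}$ if $\la\neq0$, and $\Om$ is $\{1\}$, $\{-1\}$ or $\{\pm1\}$
if $\la=0$. These are the invariants of a translation, the identity, a rotation and
a reflection of the hyperbolic plane. So Theorem \ref{main} gives convexity.

Let now $W$ be dihedral of order $2m$, $m\geq3$. By \cite{BK,RC}, the set $\PP_N$ of
side lengths of closed $N$-gons in $CB$ is convex. We also note that
$h_1+\dots+h_n\in\SSS_1$ implies $h\in\SSS_n$, as one sees by placing all $v_i$ in
one chamber.

\head{Case 1: $\la\neq0$ and $\Om=\{1\}$}
We claim that $h\in\SSS_n$ if and only if $(t\la^*,h,(t+1)\la)\in\PP_{n+2}$ for all
large $t$. This is a convex condition.

If $h\in\SSS_n$, transfer an ideal polygon with side lengths $h$ to $(B,id,\nu)$.
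Adding the vertex $x_0+t\nu$ gives the closed polygon. Conversely, let
$y,x_0,\dots,x_n$ be such a closed polygon. If $t$ is large, its angle at $y$ is
zero by angle rigidity. The segments $x_0y$ and $x_ny$ then have a common
prolongation to a ray. So $x_0,\dots,x_n$ is an ideal polygon for some $(B,id,\nu')$
with $\nu'$ of type $\la$. Theorem \ref{transfer} and Lemma \ref{idealss} give
$h\in\SSS_n$.

\head{Case 2: $\la\neq0$ and $\Om$ contains the reflection $r$ in the line $\R\la$}
We claim that $\SSS_n$ is cut out of $\De^n$ by the single inequality
$\sum\<w_0h_i,\la\>\leq-|\la|^2$, where $w_0$ is the longest element of $W$.
Evaluating the slope in the direction of $\nu$ shows that it is necessary. For
sufficiency we may assume $n=1$.

Passing from $h$ to $w_0h$ by reflections, we find $a\in Wh$ and a reflection
$s\in W$ with $\<sa,\la\>\leq-|\la|^2<\<a,\la\>$. Then $a$ and $\la$ lie strictly on
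the same side of the wall $H$ of $s$. Choose $\kappa\in[0,1]$ with
$\<\kappa a+(1-\kappa)sa,\la\>=-|\la|^2$. Since $H\neq\R\la$, there is $z\in H$ such
that the points
\[ x_0=z-\kappa a,\qquad y=z+(1-\kappa)sa \]
satisfy $y+\la=rx_0$.

Identify $V$ with a flat through $\nu=\la$ and $\hat\nu=-\la$, in such a way that
$\phi$ agrees with $r$ on a half-plane bounded by $\R\la$ which contains $x_0$. For
regular $\la$ there is only one flat through $\nu$ and $\hat\nu$, and $\phi$ acts on
it by $r$. For singular $\la$, use a half-apartment from $\nu$ to $\hat\nu$ which is
moved by $\phi$, together with its image.

By thickness there is a third half-flat bounded by $H$. Let $x_1$ be the copy of
$y$ in it. Then $z$ lies on the segment $x_0x_1$, and $\si(x_0,x_1)=h$. Moreover
$x_1+t\nu=y+t\nu$ for large $t$. So $x_0,x_1$ is an ideal polygon, and Lemma
\ref{idealss} applies.

\medskip
In the remaining cases $\la=0$, and $D=\SSS_1$ is given by (\ref{formula}). We have
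$\theta D=D$. Also $D^*=D$, since $\phi$ and $\phi^{-1}$ have the same fixed points.

\head{Case 3: $\la=0$ and $\Om$ contains a rotation $w\neq1$}
The sector $(w-1)\De$ has angle $\pi/m$, so its image in $\De$ contains one of the
two halves of $\De$. If $\theta$ or $*$ is nontrivial, it exchanges these halves, and
$D=\De$. Otherwise $m$ is even and $w$ is a rotation by some angle $2\pi k/m$,
$0<k<m$. Then $w-1$ turns by $\pi/2+\pi k/m$, so $(w-1)\De$ is a chamber, and again
$D=\De$. Hence $\SSS_n=\De^n$.

\head{Case 4: $\la=0$ and all elements $\neq1$ of $\Om$ are reflections}
A displacement spectrum whose elements have square $1$ is invariant under
conjugation by $W$ \cite[sec.\ 2.1]{NPV}. So $D$ consists of $0$ and the finitely
many rays through those unit vectors $\zeta\in\De$ for which the reflection in
$\zeta^\perp$ lies in $\Om$. These $\zeta$ are the types of the points of
$Z=\{\xi\in B:\tangle(\xi,\phi\xi)=\pi\}$.

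There is at most one such ray. To see this, note that the direction of
$\si(\xi,\phi\xi)$ is locally constant on $B\setminus\Fix$, and that $Z$ has distance
at least $\pi/2$ from $\Fix$. So two points $\xi,\xi'\in Z$ of different types must
be antipodal, and all geodesics between them have fixed midpoints. Then $m$ is odd.
Also $\theta\neq1$, for otherwise $Z$ would consist of midpoints of chambers.
Consequently $\xi,\xi'$ are vertices.

Take an apartment through $\xi,\xi'$, with fixed midpoints $\mu,\mu'$. As $\phi$
reverses the chambers containing $\mu$ and $\mu'$, every point at distance $\pi/2$
from $\mu$ or $\mu'$ belongs to $Z$. Let $z$ be the vertex next to $\xi$ on the way to
$\mu$, and let $z'$ be its antipode in the apartment. On a third geodesic from $z$
to $z'$, the vertices next to $z$ and $z'$ lie in $Z$. They have different types and
are not antipodal, a contradiction.

So $D$ is convex, and it suffices to show that
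\[ \SSS_n=\{h:(h,h')\in\PP_{n+1}\text{ for some }h'\in D\}.\]
The inclusion $\subset$ follows from $\SSS_n=\PP_n(CB,\phi)$. For the converse, note
first that $\PP_n\subset\SSS_n$, because the Gauss map of a closed polygon has
nonnegative slope on all of $B$. So let $(v_1,\dots,v_n,s\xi)$ be a Gauss map of a
closed polygon, where $s>0$, the type of $\xi$ lies in $D$, and $v$ has weights $h$.
Define maps of $CB$ by
\[ T(x)=x+v_1+\dots+v_n,\qquad R(x)=x+2\max(0,-\<x,\xi\>)\,\xi .\]
On each flat through $\xi$, the map $R$ is the fold onto $\{\<\cdot,\xi\>\geq0\}$.
Every segment is covered by finitely many such flats, so $R$ is 1-Lipschitz.

Suppose that the displacement of $RT$ has infimum $\tau>0$, and take $\eta$ from
Lemma \ref{horo}. As the limit of an orbit, it satisfies $\<\xi,\eta\>\geq0$.
Equality holds in (\ref{bus}) at every point which lies in a common chamber with
$\eta$. For $x=t\eta$ with $t$ large, either $R$ fixes $Tx$ or $\<\xi,\eta\>=0$. Hence
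\[ b_\eta(RTx)-b_\eta(x)=-\sum\<v_i,\eta\>\geq s\<\xi,\eta\>\geq0,\]
a contradiction.

So there are paths $x_0,\dots,x_n$ with $x_0=Rx_n$ and with side lengths arbitrarily
close to $h$. If $x_0=x_n$, these side lengths lie in $\PP_n\subset\SSS_n$. Otherwise
$x_0$ and $x_n$ are exchanged by the reflection of a flat in $\xi^\perp$. Then
$x_0=a_{c_0}$ and $x_n=(\theta a)_{c_n}$ with $\de(c_0,c_n)\theta\in\Om$. Choose a
chamber $e$ with $\de(e,\phi e)=\de(c_0,c_n)$. Lemma \ref{chambers}, with base
chambers $c_n$ and $\phi e$, moves the path to one from $a_e$ to $\phi(a_e)$ with the
same side lengths. Since $\SSS_n$ is closed, $h\in\SSS_n$.

\subsection{Least unstable configurations}\label{sec:least}

Let $X$ be a thick Euclidean building whose Tits boundary $B$ is Moufang. For
antipodal points $\eta,\hat\eta\in B$, every vector $z$ satisfies
\begin{equation}\label{levi}
\<z,\eta\>+\<z,\hat\eta\>\leq0 .
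\end{equation}
Equality holds exactly on the cone over the suspension $L(\eta,\hat\eta)$, the union
of the geodesics from $\hat\eta$ to $\eta$. Let $U$ be the unipotent radical
belonging to the simplex spanned by $\hat\eta$. It fixes a neighborhood of
$\hat\eta$ pointwise, and it acts simply transitively on the antipodes of
$\hat\eta$. A point of $L(\eta,\hat\eta)$ is determined by its distance and direction
from $\hat\eta$. So a $U$-orbit meets $L(\eta,\hat\eta)$ at most once.

\begin{lem}\label{least}
Let $h\in\De^n\setminus\SSS_n$. Then there are antipodal points
$\eta,\hat\eta\in\Fix$ and a configuration $v$ with weights $h$ such that:

(i) $\slope_v(\eta)<0$, and $v_1,\dots,v_n,\nu$ lie in the cone over
$L=L(\eta,\hat\eta)$.

(ii) For all $u_1,\dots,u_n\in U$ there is $u\in U$ which commutes with $\phi$, fixes
$\nu$, and satisfies $uv_i=u_iv_i$ for all $i$. It can be chosen so that $u\eta$ lies
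in every $\phi$-invariant convex subcomplex which contains $L$ and the directions
of the $u_iv_i$.
\end{lem}

\begin{proof}
By Lemma \ref{finite} and Proposition \ref{attain}, we can choose $v$ with weights
$h$ so that $\tau=\tau(v)>0$ is least, and $x_0\in X$ with $d(x_0,\Phi_vx_0)=\tau$.
Then $\Phi_v^kx_0=x_0+k\tau\eta$, where $\eta\in\Fix$ and $\slope_v(\eta)=-\tau$.

Put $x_i=x_{i-1}+v_i$, choose vectors $\hat v_i$ with $x_i+\hat v_i=x_{i-1}$, and let
\[ \hat\Phi(x)=\phi x+\hat v_n+\dots+\hat v_1 .\]
For every $x$ there is a path with side lengths $h$ from $\hat\Phi x$ to $\phi x$. A
Gauss map $v'$ of this path satisfies $\Phi_{v'}(\hat\Phi x)=x$, so
$d(x,\hat\Phi x)\geq\tau(v')\geq\tau$. Since $\hat\Phi(\Phi_vx_0)=x_0$, Lemma
\ref{horo} shows that the $\hat\Phi$-orbit of $\Phi_vx_0$ runs along a ray through
$x_0$. Its endpoint $\hat\eta$ is antipodal to $\eta$. It is fixed by $\phi$, because
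$\hat\Phi$ has bounded distance from $\phi$. Applying (\ref{levi}) to $\nu$ and
$\hat\nu$, and using (\ref{char}), we see that $\nu\in CL$.

We now work in $CB$, with the $\phi$-invariant parallel set $P=CL$. Replace $v$ by
the configuration $\bar v$ of Lemma \ref{project}. The weights and the slope at
$\eta$ do not change, so (i) holds. By Proposition \ref{attain}(ii), $\Psi_v$
translates a line $l\subset CL$ by $\tau$ towards $\eta$.

Let $v'_i=u_iv_i$. The $u_i$ fix a conical neighborhood of $\hat\eta$, so $\Psi_{v'}$
agrees with $\Psi_v$ on a subray of $l$ asymptotic to $\hat\eta$. By the choice of
$\tau$ and Proposition \ref{attain}(i), $\Psi_{v'}$ moves no point by less than
$\tau$. So its forward orbits prolong this subray to a line. The other end $\eta'$ of
the line lies in $\Fix$, and $\slope_{v'}(\eta')=-\tau$. It also lies in every
subcomplex as in (ii), since the cone over such a subcomplex contains $l$ and is
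preserved by $\Psi_{v'}$.

We have $\slope_{v'}(\hat\eta)=\slope_v(\hat\eta)=\tau$. The slopes at $\eta'$ and
$\hat\eta$ thus add up to zero. By (\ref{levi}), all $v'_i$ and $\nu$ lie in the cone
over $L(\eta',\hat\eta)$. Let $u\in U$ be the element with $u\eta=\eta'$. By uniqueness
it commutes with $\phi$. The vectors $u^{-1}v'_i$ and $v_i$ lie in $CL$ and in one
$U$-orbit, so they are equal. In the same way $u^{-1}\nu=\nu$.
\end{proof}

\subsection{Finite buildings}\label{sec:fin}

We first make $\phi$ algebraic. In case (b), $B$ is the building of $G_0^{F_0}$, where
$G_0$ is simple and adjoint over $\overline{\mathbb F}_p$ and $F_0=\varepsilon\gamma^k$.
Here $\varepsilon$ is a graph automorphism, and $\gamma$ is the standard
$p$-Frobenius, or its square root if $G_0$ has type $F_4$ and $p=2$. The automorphism
$\phi$ is induced by a product of a conjugation by an element of $G_0^{F_0}$, a graph
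automorphism commuting with $\varepsilon$, and a power of $\gamma$
\cite[ch.\ 5]{T74}, \cite{St}. On $G=G_0^k$ put
\[ S(g_1,\dots,g_k)=(g_2,\dots,g_k,\varepsilon^{-1}g_1),\qquad F=S^{-1}\gamma .\]
Then $G^F\cong G_0^{F_0}$, and $\gamma$ acts on $G^F$ as $S$. So $B$ is the fixed point
set of $F$ in the building $\bar B$ of $G$, and $\phi$ is induced by an algebraic
automorphism of $G$ which commutes with $F$.

Every $F$-stable connected unipotent subgroup $A$ satisfies
\begin{equation}\label{count}
|A^F|=q^{\dim A},
\end{equation}
where $q=p$, or $q=\sqrt2$ in the exceptional case. This is standard when $F$ is a
Frobenius map. In the exceptional case $F^2$ is one, and Lang's theorem reduces
(\ref{count}) to abelian groups of exponent two. There $F^2-1=(F-1)^2$ and $F-1$ is
onto, so $|A^{F^2}|=|A^F|^2$.

The set $\SSS_n(\bar B,\phi,\nu)$ is convex by Proposition \ref{zariski}, and $\De$
embeds linearly in the Weyl chamber of $\bar B$. So the next result settles case (b).

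\begin{prop}
$\SSS_n(B,\phi,\nu)=\SSS_n(\bar B,\phi,\nu)\cap\De^n$.
\end{prop}

\begin{proof}
Corollary \ref{cone} gives the inclusion $\subset$. Let
$h\in\De^n\setminus\SSS_n(B,\phi,\nu)$, and take $\eta,\hat\eta,v$ from Lemma
\ref{least}. Let $Q\subset G$ be the stabilizer of $\eta$, and let $N$ be the unipotent
radical of the stabilizer of $\hat\eta$, so that $U=N^F$. Let $H\subset N$ consist of
the elements which are fixed by $\phi$ and fix $\nu$.

There is a $\phi$-fixed cocharacter, central in the common stabilizer of $\eta$ and
$\hat\eta$, which contracts $N$. It fixes $\nu$ and the $v_i$. Hence $H$, the
stabilizer $H_v$ of $v$ in $H$, and the stabilizers of the $v_i$ in $N$ are connected.
Lemma \ref{least}(ii) says that $H^Fv=\prod N^Fv_i$. By (\ref{count}),
\[ \dim H-\dim H_v=\sum\dim Nv_i .\]

Consider the action map $H\times\prod Qv_i\to\prod Gv_i$. A point of $Nv_i\cap Qv_i$
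gives equality in (\ref{levi}), so it equals $v_i$. The fiber over $v$ therefore has
dimension $\dim H_v$. It follows that the image has dimension at least
\[ \sum(\dim Nv_i+\dim Qv_i)=\sum\dim Gv_i ,\]
and so it is dense. For $g\in H$ and $q_i\in Q$, the configuration $(gq_iv_i)_i$ has
negative slope at the fixed point $g\eta$.

Finally, the configurations which are not semistable form a closed subset of
$\prod Gv_i$. Indeed, by the proof of Lemma \ref{finite} it suffices to test fixed
points of finitely many types. These form a complete variety, on which negativity of
the slope is a closed condition as in Proposition \ref{zariski}. So no configuration
on $\bar B$ with weights $h$ is semistable.
\end{proof}

\subsection{Classical buildings}\label{sec:classical}

In case (c), the vertices of $B$ are subspaces of a vector space $E$ over a division
ring $K$. In the polar case they are the singular subspaces of a form
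$x\mapsto\beta(x,x)+\Lambda$, where $\beta$ is sesquilinear and
$\Lambda=\{a-a^\dagger\varepsilon:a\in K\}$. Then $E$ is the orthogonal sum of finitely
many hyperbolic planes and an anisotropic space $E_{an}$, possibly of infinite
dimension. The automorphism $\phi$ is induced by a semilinear map or a duality in the
projective case, and by a semilinear similitude in the polar case
\cite[ch.\ 6, 8]{T74}. In the projective case, an ``isometry'' of $E$ will mean any
linear automorphism.

\head{Adjoining a variable}
Let $t$ be a central variable. All these data extend coefficientwise to $E((t))$ over
$K((t))$, and to $E\otimes K(t)$ over the division ring of fractions $K(t)$ of $K[t]$.
The space $E_{an}((t))$ is anisotropic, as one sees from lowest order terms. We
obtain marked buildings of the same type,
\[ B\subset B(t)\subset B((t)).\]
Reduction of subspaces modulo $t$ is a $\phi$-equivariant, type preserving
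simplicial retraction $B((t))\to B$. It is 1-Lipschitz. Hence {\em a configuration is
semistable if its reduction is.} Using $t-1$ or $1/t$ in place of $t$, we can also
reduce $B(t)$ at $1$ and at $\infty$.

\begin{lem}\label{hensel}
Let $v$ be as in Lemma \ref{least}, and let $g_1,\dots,g_n\in1+t\,{\rm End}(E)[[t]]$ be
isometries of $E((t))$. Then $(g_iv_i)_i$ is not semistable on $B((t))$.
\end{lem}

\begin{proof}
The opposite flags spanned by $\eta$ and $\hat\eta$ define a grading $E=\bigoplus E_j$.
We index it by consecutive integers, symmetrically about $0$ in the polar case, so
that $u-1$ raises degrees for $u\in U$. For a central variable $s$, let $\zeta(s)$ act
on $E_j$ by $s^j$. On $B(s)$ it commutes with $\phi$ and fixes $L$ pointwise. For
$u\in U$, the isometry $u(s)=\zeta(s)u\zeta(s)^{-1}$ is a polynomial in $s$ with
constant term $1$. Let $U_k$ be the subgroup of those $u$ for which it is a polynomial
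in $s^k$. For $u\in U_k$ and $r\geq1$, let $u[k,r]$ be the result of substituting $t^r$
for $s^k$.

{\em Step 1. If all $u_i$ in Lemma \ref{least}(ii) lie in $U_k$, then so does $u$.}
Inside $B(s)$, the intersection $B\cap\zeta(s)^{-1}B(s^k)$ is a convex $\phi$-invariant
subcomplex of $B$. It contains $L$ and the directions of the $u_iv_i$, and hence it
contains $u\eta$. So $u(s)\eta$ is an antipode of $\hat\eta$ in $B(s^k)$. By simple
transitivity of the unipotent radical, $u(s)$ is defined over $K(s^k)$.

\smallskip
Let ${\cal G}_r$ be the group of $n$-tuples of isometries in
$1+t^r{\rm End}(E)[[t]]$. We consider three closed subgroups. The group ${\cal H}_r$
consists of the tuples $(g,\dots,g)$ such that $g$ commutes with $\phi$ on $B((t))$ and
fixes $\nu$. The group ${\cal Q}_r$ consists of the tuples whose entries fix $\eta$. The
group ${\cal K}_r$ is the stabilizer of $v$.

{\em Step 2. The abelian group ${\cal G}_r/{\cal G}_{r+1}$ is generated by the images
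of ${\cal H}_r$, ${\cal Q}_r$ and ${\cal K}_r$.}
Let $g\equiv1\pmod{t^r}$ be an isometry. Then $g\eta$ is antipodal to $\hat\eta$. So
$g=g'g''$, where $g'$ lies in the unipotent radical for $\hat\eta$ and $g''\eta=\eta$.
This is the block triangular factorization of $g$, so both factors are congruent to
$1$ modulo $t^r$.

Choose a frame of $E$ adapted to the grading, and write $g'$ as a product of root
elements. Their parameters can be read off successively from the matrix entries, and
they are divisible by $t^r$. A root element $x(a)$ with an additive parameter
$a=\sum a_jt^j$ is congruent modulo $t^{r+1}$ to $x(t^ra_r)$. In the polar case there
are also the Eichler transformations $x(w,a)$, with $w\in E_{an}((t))$ and
$a-\beta(w,w)\in\Lambda((t))$. Here $a_r\in\Lambda$, and
\[ x(w,a)\equiv x\bigl(t^rw_r,t^{2r}\beta(w_r,w_r)\bigr)\,x(0,t^ra_r)
\pmod{t^{r+1}} .\]
Conjugation by $\zeta(s)$ multiplies an additive parameter by a positive power of $s$,
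and it sends $(w,a)$ to $(s^jw,s^{2j}a)$ for some $j>0$. So, modulo $t^{r+1}$, the
element $g'$ is a product of elements of the form $u[k,r]$ with $u\in U_k$.

Thus ${\cal G}_r/{\cal G}_{r+1}$ is generated by ${\cal Q}_r$ and the tuples
$(u_i[k,r])_i$ with $u_i\in U_k$. With $u$ as in Step 1, such a tuple is the product of
$(u[k,r])_i\in{\cal H}_r$ and $((u^{-1}u_i)[k,r])_i\in{\cal K}_r$.

{\em Step 3.} The group ${\cal G}_r/{\cal G}_{r+1}$ is central in
${\cal G}_1/{\cal G}_{r+1}$. Step 2 and successive approximation therefore give
${\cal G}_1={\cal H}_1{\cal Q}_1{\cal K}_1$. So $g_iv_i=gq_iv_i$, where the $q_i$ fix
$\eta$, and $g$ commutes with $\phi$ and fixes $\nu$. The point $g\eta$ is fixed by
$\phi$, and the slope of $(g_iv_i)_i$ at this point is $\slope_v(\eta)<0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{convex}]
Only case (c) remains. Suppose that a convex combination $h$ of $h',h''\in\SSS_n$ is
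not in $\SSS_n$. Let $c'_i$ and $c''_i$ be chambers carrying semistable configurations
with weights $h'$ and $h''$. Take $v$ from Lemma \ref{least}, and write
$v_i=(h_i)_{c_i}$.

The root groups generate a group which is transitive on chambers. Scaling the
parameters of root elements, we find isometries $g'_i(z)$ and $g''_i(z)$, polynomial in
a central variable $z$ and with polynomial inverses, such that
\[ g'_i(0)=g''_i(0)=1,\qquad g'_i(1)c_i=c'_i,\qquad g''_i(1)c_i=c''_i .\]
Put
\[ g_i=g'_i\Bigl(\frac{t}{t^2-t+1}\Bigr)\,g''_i\Bigl(\frac{t^2-t}{t^2-t+1}\Bigr).\]
The chambers $g_ic_i$ of $B(t)$ reduce to $c'_i$ at $t=1$ and to $c''_i$ at $t=\infty$.
So they carry semistable configurations with weights $h'$ and $h''$. By Lemma
\ref{finite}, the configuration $(g_iv_i)_i$ with weights $h$ is semistable on $B(t)$.
By Corollary \ref{cone} it is semistable on $B((t))$. But $g_i\equiv1\pmod t$, and this
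contradicts Lemma \ref{hensel}.
\end{proof}

\end{document}
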